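\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\co}{\mathcal{O}_K}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\mass}{\operatorname{mass}_K}
\newcommand{\MRU}[1]{U_{\mathcal{O}_K}(#1)}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title[Asymptotics of $n$-universal lattices from one genus]{Asymptotics of $n$-universal lattices from a single genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic formula of Park, Visser, Yatsyna and Yoon for the logarithm of the least rank of an $n$-universal lattice over a totally real number field. The proof uses the mass of one genus in each rank divisible by $8$, namely that of a sum of copies of $E_8$, and it deduces the lower bound from the upper bound. It treats all fields alike, and so it also settles the $559$ real quadratic fields that had been left open.
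\end{abstract}

\maketitle

\section{Introduction}

Lagrange's four-square theorem is the first answer to a question that can be asked over any totally real number field $K$: how many variables does a positive definite quadratic form need in order to represent all totally positive integers? Over $\Q(\sqrt5)$, three squares are enough, by a theorem of Maa{\ss} \cite{Maass}. Kitaoka conjectured that three variables suffice for only finitely many fields, and a proof has recently been announced by Kala, Kominers, Oller and Yatsyna \cite{KKOY}. Kala's survey \cite{Kala} describes much of the earlier work.

\bigskip
Here we ask a lattice over the ring of integers $\co$ to represent all lattices of rank $n$, and write $\MRU{n}$ for the least rank in which this is possible. Work of Mordell \cite{Mordell} and Ko \cite{Ko} gives $U_\Z(n)=n+3$ for $n\le5$, and Oh \cite{Oh} determined $U_\Z(n)$ for $6\le n\le 10$. The growth of $\MRU{n}$ for large $n$ was found by Park, Visser, Yatsyna and Yoon \cite[Theorem~1.1]{PVYY}. They established the formula below for all $K$ outside a list of $559$ real quadratic fields, and asked in \cite[Section~12]{PVYY} whether it holds for those fields too. We give a simpler proof, which has no exceptions.

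\begin{theorem}\label{thm:main}
For every totally real number field $K$, of degree $d$ and discriminant $\Delta_K$, we have
\[
 \log \MRU{n}=\frac d4\,n^2\log n+n^2\Big(\frac{2\log\Delta_K-2d\log(2\pi)-3d}{8}\Big)+O(n\log n)
\]
as $n\to\infty$. The implied constant depends only on $K$.
\end{theorem}

From \cite{PVYY} we keep the plan of comparing $\MRU{n}$ with numbers of unimodular lattices, and of estimating these by Siegel's mass formula and a bound on automorphism groups. The upper bound in \cite{PVYY} goes through the classification of dyadic unimodular lattices and estimates for their local densities. The lower bound is obtained by showing that almost all unimodular lattices are indecomposable. For $d\ge3$ this uses a criterion of Wright and bounds of Collins and Friedland on finite linear groups. For $d=2$ it needs sharper group bounds and a computer check, and this is where the exceptions arise. For $d=1$ it rests on a theorem of Bannai. None of these steps is needed here.

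Our argument runs as follows. For $8\mid m$, let $h(m)$ be the class number over $\co$ of the sum of $m/8$ copies of $E_8$.
\begin{itemize}
 \item Every lattice is generated by its even sublattice and $d$ further vectors. A version of Kneser's neighbour construction \cite{Kneser} accommodates these vectors and gives $\MRU{n}\le e^{O(m)}h(m)$ for $m\ge n+3$ (Proposition~\ref{prop:upper}).
 \item Splitting lattices into indecomposables gives $h(m)^{1/m}\le 2\,\MRU{k}^{1/k}$ for some $k\le m$ (Proposition~\ref{prop:lower}).
 \item The mass formula for this genus has no dyadic correction factors. Together with Stirling's formula, it determines $\log h(m)$ up to $O(m\log m)$ (Proposition~\ref{prop:class}).
\end{itemize}
The first and third steps prove the upper bound. That upper bound then forces the integer $k$ in the second step to be $m-O(1)$, and the lower bound follows.

\bigskip
Section~\ref{sec:prelim} fixes notation and states the textbook facts that we use. Sections~\ref{sec:rep}, \ref{sec:indec} and \ref{sec:mass} carry out the three steps above, and Section~\ref{sec:bounds} combines them. No result of \cite{PVYY} is assumed. We do not revisit the other theorems of that paper, which concern varying fields and criterion sets.

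\section{Preliminaries}\label{sec:prelim}

The field $K$ is fixed from now on, and all implied constants may depend on it. Our conventions are those of \cite{PVYY}. A \emph{space} is a finite-dimensional $K$-vector space $V$ with a symmetric bilinear form $B$ such that $Q(x):=B(x,x)$ is totally positive for all $x\neq0$. A \emph{lattice} is a finitely generated $\co$-submodule $L$ of a space, with $B(L,L)\subseteq\co$. It need not be free. Its rank is $\dim KL$, and it is a lattice \emph{on} $V$ if $KL=V$.

A lattice or space \emph{represents} another if it contains an isometric copy of it. A lattice is \emph{$n$-universal} if it represents all lattices of rank $n$, and $\MRU{n}$ is the least rank of such a lattice. Proposition~\ref{prop:upper} will show that one exists. Since $L\subseteq L\perp\langle1\rangle$, the function $\MRU{n}$ is nondecreasing.

A lattice $L$ is \emph{unimodular} if $L=\{x\in KL\mid B(x,L)\subseteq\co\}$, and \emph{even} if $Q(L)\subseteq2\co$. A nonzero lattice is \emph{indecomposable} if it is not the orthogonal sum of two nonzero sublattices. The \emph{genus} $\gen L$ consists of the lattices on $KL$ that are isometric to $L$ at every finite place. It contains finitely many isometry classes. Their number is the \emph{class number} of $L$, and we put
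\[
 \mass(L):=\sum_{M}\frac1{\#\Aut(M)},
\]
where $M$ runs over representatives of these classes.

We use three standard facts from O'Meara's book \cite{OMeara}.
\begin{itemize}
 \item[(F1)] A space of dimension $n$ is represented by every space of dimension at least $n+3$ \cite[63:21, 66:3]{OMeara}.
 \item[(F2)] Every even lattice on a space $V$ is contained in a maximal even lattice on $V$, and the maximal even lattices on $V$ form one genus \cite[82:18, 91:2, 102:3]{OMeara}.
 \item[(F3)] A unimodular sublattice of a lattice is an orthogonal summand. Every lattice is an orthogonal sum of indecomposable sublattices, and these are unique up to order \cite[82:15a, 105:1]{OMeara}.
\end{itemize}

Throughout, \emph{$m$ denotes a positive multiple of $8$}. Let $E_8$ be the even unimodular $\Z$-lattice of rank $8$, and set
\[
 \Lambda_m:=(\underbrace{E_8\perp\dots\perp E_8}_{m/8})\otimes_\Z\co,\qquad V_m:=K\Lambda_m .
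\]
Thus $\Lambda_m$ is even and unimodular of rank $m$. We write $h(m)$ for its class number. Finally, put
\[
 F(x):=\frac d4\,x^2\log(cx),\qquad\text{where}\quad c:=\frac{\Delta_K^{1/d}}{2\pi e^{3/2}}.
\]
In this notation, Theorem~\ref{thm:main} says that $\log\MRU{n}=F(n)+O(n\log n)$. Since $F'(x)=O(x\log x)$ for $x\ge2$, changing $n$ by a bounded amount changes $F(n)$ by $O(n\log n)$.

\section{Constructing $n$-universal $\co$-lattices}\label{sec:rep}

We first represent the even lattices, and then pass to arbitrary ones.

\begin{lemma}\label{lem:even}
If $m\ge n+3$, then every even lattice $L$ of rank $n$ is represented by a lattice in $\gen\Lambda_m$.
\end{lemma}

\begin{proof}
By (F1), we may assume that $L\subseteq V_m$. Choose an even lattice $L'$ on the orthogonal complement of $KL$, for instance by multiplying a basis by a suitable positive integer. By (F2), $L\perp L'$ lies in a maximal even lattice $M$ on $V_m$. Being unimodular, $\Lambda_m$ is contained in no larger lattice on $V_m$, so it is also a maximal even lattice. Hence $M\in\gen\Lambda_m$, again by (F2).
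\end{proof}

\begin{prop}\label{prop:upper}
If $m\ge n+3$, then $\MRU{n}\le m\cdot4^{d^2m}\,h(m)$.
\end{prop}

\begin{proof}
Let $M$ run over representatives of the $h(m)$ classes in $\gen\Lambda_m$. For each tuple $\bx=(x_1,\dots,x_d)$ of vectors in $\frac12M$ with $B(x_i,x_j)\in\co$ for all $i,j$, define
\[
 M_{\bx}:=\{y\in M\mid B(y,x_i)\in\co\text{ for all }i\},\qquad
 M(\bx):=M_{\bx}+\co x_1+\dots+\co x_d .
\]
Then $2M\subseteq M_{\bx}$, and $B$ takes values in $\co$ on $M(\bx)$. So $M(\bx)$ is a lattice of rank $m$. Adding elements of $2M$ to the $x_i$ changes neither $M_{\bx}$ nor $M(\bx)$. As $[\frac12M:2M]=4^{dm}$, there are at most $4^{d^2m}h(m)$ lattices $M(\bx)$ in all. It suffices to show that each lattice $L$ of rank $n$ is represented by one of them, for then their orthogonal sum is $n$-universal.

The map $L\to\co/2\co\cong(\Z/2\Z)^d$ induced by $Q$ is additive, because $2B(L,L)\subseteq2\co$. Its kernel $L_0$ is an $\co$-module, because $Q(ax)=a^2Q(x)$. Thus $L_0$ is an even lattice containing $2L$, and the group $L/L_0$ can be generated by $d$ elements. Write
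\[
 L=L_0+\co x_1+\dots+\co x_d .
\]
By Lemma~\ref{lem:even}, there is an isometric embedding of $L_0$ into one of the representatives $M$. Extending it to $KL_0=KL$, we may assume that $L\subseteq V_m$ and $L_0\subseteq M$. Then $x_i\in\frac12L_0\subseteq\frac12M$. Since $B(L,L)\subseteq\co$, we have $B(x_i,x_j)\in\co$ and $L_0\subseteq M_{\bx}$. Therefore $L\subseteq M(\bx)$.
\end{proof}

\section{Indecomposable $\co$-lattices}\label{sec:indec}

We next bound $h(m)$ in terms of minimal ranks. The first paragraph of the proof is a weak form of the lower bound in \cite[Lemma~4.1]{PVYY}, with the same argument.

\begin{prop}\label{prop:lower}
For every $m$, there is an integer $k$ with $1\le k\le m$ such that
\[
 h(m)^{1/m}\le2\,\MRU{k}^{1/k}.
\]
\end{prop}

\begin{proof}
Let $k\ge1$, and let $N$ be a $k$-universal lattice of rank $\MRU{k}$. By (F3), every indecomposable unimodular lattice of rank $k$ is isometric to one of the indecomposable components of $N$. Hence there are at most $\MRU{k}$ such lattices up to isometry.

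Now put $u:=\max_{1\le k\le m}\MRU{k}^{1/k}$. Each lattice in $\gen\Lambda_m$ is unimodular, so it is an orthogonal sum of indecomposable unimodular lattices. Their ranks form one of the $2^{m-1}$ sequences $(k_1,\dots,k_r)$ of positive integers with sum $m$. Summing over these sequences, we obtain
\[
 h(m)\le\sum_{(k_1,\dots,k_r)}\MRU{k_1}\cdots\MRU{k_r}\le2^{m-1}u^m\le(2u)^m.\qedhere
\]
\end{proof}

\section{Bounds for the mass and the class number}\label{sec:mass}

\subsection{The mass of $\Lambda_m$}
The only result that we need beyond the textbook facts above is the even unimodular case of Siegel's mass formula. Let $\zeta_K$ be the Dedekind zeta function of $K$. For even $j\ge2$, put
\[
 t_j:=2^{-d}\,|\zeta_K(1-j)|=\Delta_K^{\,j-1/2}\Big(\frac{(j-1)!}{(2\pi)^j}\Big)^d\zeta_K(j).
\]
The second equality is the functional equation.

\begin{theorem}[Siegel \cite{Siegel}; see also \cite{Shimura,GHY}]\label{thm:siegel}
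For $8\mid m$, we have
\[
 \mass(\Lambda_m)=t_{m/2}\cdot t_2\,t_4\cdots t_{m-2}.
\]
\end{theorem}

\noindent\textbf{Remark.} This is the formula for maximal lattices in \cite[Section~7]{GHY}, applied to $(\Lambda_m,\frac12Q)$. The space $V_m$ has square discriminant, and it is hyperbolic at every finite place because $E_8\otimes\Q_p$ is hyperbolic for every $p$. So the quadratic character in that formula is trivial, and all its local correction factors equal $1$. The mass in \cite{GHY} refers to the special orthogonal group and is twice ours (see \cite[Section~4]{Hanke}). For $K=\Q$ and $m=8$, the theorem gives the familiar value $\#\Aut(E_8)=240\cdot24\cdot240\cdot504=696729600$.

\subsection{Orders of automorphism groups}
A crude bound of Minkowski \cite{Minkowski} is enough to pass from the mass to the class number. We recall its short proof by traces, a method due to Blichfeldt and Schur (see \cite{Serre}).

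\begin{lemma}\label{lem:aut}
The order of a finite subgroup $G$ of $\GL_r(\Z)$ divides $(2r)!$.
\end{lemma}

\begin{proof}
Let $P(X):=\prod_{a=-r}^{r-1}(X-a)\in\Z[X]$. The eigenvalues of an element $g\ne1$ of $G$ are roots of unity, not all equal to $1$, so the integer $\Tr g$ is a root of $P$. Thus $\sum_{g\in G}P(\Tr g)=P(r)=(2r)!$. For each $s\ge0$, the function $g\mapsto(\Tr g)^s$ is a character of $G$, so its sum over $G$ is divisible by $\#G$. Hence so is $\sum_{g\in G}P(\Tr g)$.
\end{proof}

\subsection{Asymptotics for large $m$}
We can now estimate the class number.

\begin{prop}\label{prop:class}
We have $\log h(m)=F(m)+O(m\log m)$.
\end{prop}

\begin{proof}
A lattice of rank $m$ is a free $\Z$-module of rank $dm$, on which its finite automorphism group acts faithfully. By Lemma~\ref{lem:aut},
\[
 \mass(\Lambda_m)\le h(m)\le(2dm)!\cdot\mass(\Lambda_m),
\]
and so $\log h(m)=\log\mass(\Lambda_m)+O(m\log m)$.

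For even $j\ge2$ we have $1\le\zeta_K(j)\le\zeta_K(2)$, and Stirling's formula gives
\[
 \log t_j=dj\big(\log(cj)+\tfrac12\big)+O(\log j)=2F'(j)+O(\log j)=F(j+2)-F(j)+O(\log j).
\]
The last step holds because $F''(x)=O(\log x)$ for $x\ge2$. The sum over $j=2,4,\dots,m-2$ therefore telescopes to $F(m)+O(m\log m)$. Since $\log t_{m/2}=O(m\log m)$, the claim follows from Theorem~\ref{thm:siegel}.
\end{proof}

\section{Upper and lower bounds for $\MRU{n}$}\label{sec:bounds}

\subsection{Proof of Theorem~\ref{thm:main}}
For the upper bound, take the multiple $m$ of $8$ with $n+3\le m\le n+10$. Propositions~\ref{prop:upper} and \ref{prop:class} give
\begin{equation}\label{eq:upper}
 \log\MRU{n}\le\log h(m)+O(m)=F(n)+O(n\log n).
\end{equation}

We turn to the lower bound. By \eqref{eq:upper} and Proposition~\ref{prop:class}, there is a constant $C>0$ such that
\begin{equation}\label{eq:two}
 \frac{\log\MRU{k}}{k}\le\frac d4\,k\log(ck)+C\log(2k),\qquad
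 \frac{\log h(m)}{m}-\log2\ge\frac d4\,m\log(cm)-C\log(2m)
\end{equation}
for all $k\ge1$ and all positive multiples $m$ of $8$. Given $n\ge8$, we now put
\[
 m:=8\lfloor n/8\rfloor,\qquad\lambda:=\frac d4\log(cm),\qquad R:=C\log(2m),
\]
and choose $k\le m$ as in Proposition~\ref{prop:lower}. Then \eqref{eq:two} yields
\begin{equation}\label{eq:squeeze}
 m\lambda-R\le\frac{\log\MRU{k}}{k}\le k\lambda+R .
\end{equation}
Comparing the two ends, we see that $k\lambda\ge m\lambda-2R$. Combining this with the left inequality of \eqref{eq:squeeze} and with $k\le m\le n$, we obtain
\[
 \log\MRU{n}\ge\log\MRU{k}\ge m\cdot k\lambda-kR\ge m^2\lambda-3mR=F(m)-3Cm\log(2m).
\]
As $0\le n-m\le7$, the right side is $F(n)+O(n\log n)$. Together with \eqref{eq:upper}, this completes the proof. \qed

\bigskip
\noindent\textbf{Remark.} Theorem~\ref{thm:main} also holds in the non-classical setting, where lattices are only required to satisfy $Q(L)\subseteq\co$. After doubling the forms, the quantity in question is the least rank $U'(n)$ of an even lattice that represents all even lattices of rank $n$. It is nondecreasing, and Lemma~\ref{lem:even} gives $U'(n)\le m\,h(m)$ for $m\ge n+3$. Proposition~\ref{prop:lower} holds for $U'$, since the components of an even lattice are even. The proof above uses no other property of $\MRU{n}$.

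\section{Further problems}

Moving $n$ by a bounded amount already changes $F(n)$ by a quantity of order $n\log n$, so our method cannot reach the next term of the expansion. Park, Visser, Yatsyna and Yoon ask for the asymptotics of $\MRU{n}$ itself \cite[Section~12]{PVYY}. The following questions are steps in that direction.
\begin{itemize}
 \item Theorem~\ref{thm:main} says that $(\log\MRU{n}-F(n))/(n\log n)$ is bounded. Does it converge?
 \item For $K=\Q$, a recent preprint of Wang and Yi \cite{WangYi} sharpens Proposition~\ref{prop:class} to $h(m)\sim2\mass(\Lambda_m)$. Is the same true over every totally real field?
\end{itemize}

\end{document}
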